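\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theo}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\BMO}{\mathrm{BMO}}

\title{Energy cascades for the BBM equation: unbounded solutions and instability of Gaussian statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A solution of the Benjamin--Bona--Mahony equation can stay bounded in $L^2$ only if its initial datum has bounded mean oscillation. A quantitative form of this fact shows that generic solutions in $H^s$, $0\le s<\frac12$, grow polynomially. The same method shows that the invariant Gaussian statistics is unstable under rough perturbations, and that Gaussian data with power law spectra below $L^2$ gain an unbounded amount of energy almost surely. It also gives smooth periodic solutions whose Sobolev norms above $H^1$ all grow polynomially.
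\end{abstract}

\tableofcontents

\section{Introduction}

Two questions run through the theory of wave turbulence \cite{ZLF}. Which statistics of a Hamiltonian wave equation persist in time? Does the nonlinearity transfer energy between distant scales? Kinetic equations address them in a limit where the nonlinearity vanishes and the domain grows, see \cite{DH} for a rigorous derivation. Much less is known when the equation and the domain are fixed and time goes to infinity.

In that setting, Bourgain \cite{Bou} asked whether a solution can be unbounded in a Sobolev norm that the conservation laws do not control. For the cubic Schr\"odinger equation, large finite growth was obtained in \cite{CKSTT}. Unbounded solutions were then found for related models \cite{Hani,HPTV}, and they are generic for the integrable Szeg\H o equation \cite{GG}. Recently, Chen constructed unbounded solutions of the half-wave and Schr\"odinger equations on tori \cite{Chen1,Chen2}.

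This paper deals with both questions for the Benjamin--Bona--Mahony equation \cite{BBM}
\begin{equation}\label{bbm}
(1-\partial_x^2)\partial_t u+\partial_x\Big(u+\frac{u^2}{2}\Big)=0,\qquad u|_{t=0}=u_0,
\end{equation}
where $u$ is real and $x$ belongs to $\mathcal M=\T=\R/2\pi\Z$ or to $\mathcal M=\R$. Bona and Tzvetkov \cite{BT} on the line, and Roum\'egoux \cite{Rou} on the circle, proved that \eqref{bbm} defines a global continuous flow $\psi(t)$ on $H^s$ for every $s\ge0$. Throughout, $u(t)=\psi(t)u_0$. The $H^1$ norm is conserved when it is finite. The quantity $\|u\|_{L^2}^2$ is twice the quadratic part of the Hamiltonian and is called here the \emph{wave energy}. It is conserved by the linear flow and by KdV, but not by \eqref{bbm}.

Upper bounds on the growth of norms are known below $H^1$ \cite{BT,dS,For2} and above $H^1$ \cite{GLT,Mer}. Norm inflation occurs in negative Sobolev spaces, where the equation is ill-posed \cite{BD,For1}. To my knowledge, the literature contains no solution in $H^s(\mathcal M)$, for any $s\ge0$, whose $H^s$ norm is unbounded.

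On the statistical side, let $(g_k)_{k\ge0}$ be independent centred Gaussian variables with $\E|g_k|^2=1$, real for $k=0$ and circularly symmetric complex otherwise. Put $g_{-k}=\overline{g_k}$ and $\langle k\rangle=(1+k^2)^{1/2}$. De Suzzoni \cite{dS} proved that the law $\mu$ of
$$\varphi(x)=\frac1{\sqrt{2\pi}}\sum_{k\in\Z}\frac{g_k}{\langle k\rangle}e^{ikx}$$
is invariant under $\psi(t)$. This measure lives on $H^s(\T)$, $s<\frac12$. She also studied the law $\mu_V$ of $(1+V)^{-1/2}\varphi$ for $V$ small in $\mathcal C^2$. Its characteristic functional moves by $O(\|V\|_{\mathcal C^2})$, with a constant that grows like the exponential of a power of $t$. This constant comes from the upper bounds on the wave energy of rough solutions. It is natural to ask whether these solutions really grow, and whether statistics close to $\mu$ stay close forever.

The main result is an obstruction to boundedness that holds for all data. Periodic functions are regarded as functions on $\R$. For a bounded interval $I$, let $f_I$ be the mean of $f$ over $I$, and set
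$$\osc_I f=\Big(\frac1{|I|}\int_I|f-f_I|^2\Big)^{1/2},\qquad \|f\|_{\BMO}=\sup_I\osc_I f .$$

\begin{theo}\label{th-bmo}
There is an absolute constant $C$ such that, for all $u_0\in L^2(\mathcal M)$, all $T>0$ and all bounded intervals $I$,
\begin{equation}\label{main}
\osc_I u_0\le C\Big(\Lambda(T)+\frac1{T|I|}\Big),\qquad
\Lambda(T)^2=\sup_{0<\tau\le T}\frac1\tau\int_0^\tau\big(1+\|u(t)\|_{L^2}^2\big)\,dt .
\end{equation}
In particular, every $u_0\in L^2\setminus\BMO$ satisfies
$$\limsup_{T\to+\infty}\frac1T\int_0^T\|u(t)\|_{L^2}^2\,dt=+\infty .$$
\end{theo}

For $s<\frac12$, the space $H^s$ is not contained in $\BMO$. Growth is therefore the rule in the spaces that carry $\mu$.

\begin{theo}\label{th-gen}
Let $0\le s<\frac12$. There is a meagre linear subspace $\mathcal X_s$ of $H^s(\mathcal M)$ such that every $u_0\in H^s\setminus\mathcal X_s$ satisfies
$$\limsup_{t\to+\infty}\,t^{-\kappa}\|u(t)\|_{L^2}=+\infty\qquad\text{for all }\kappa<\frac{1-2s}{1+2s}.$$
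On $\T$, the data in a dense $G_\delta$ subset of $H^s$ have this property and also satisfy $\liminf_{t\to+\infty}\|u(t)-u_0\|_{H^s}=0$.
\end{theo}

\begin{remark}
Thus every $H^1$ solution, including zero and the solitary waves, is unstable in $H^s$ for $0\le s<\frac12$: arbitrarily small perturbations become arbitrarily large. In contrast, KdV solitons are stable in $L^2$ \cite{MV}. For $0<s<\frac12$ the argument of \cite{BT} gives $\|u(t)\|_{L^2}=O(t^{(1-s)/s})$, see \cite[Section 5]{dS}, so powers of $t$ are the correct scale.
\end{remark}

Growth also occurs with probability one for Gaussian statistics close to $\mu$. The first perturbation below keeps the phases and amplitudes independent. The second has the form of $\mu_V$.

\begin{theo}\label{th-stat}
Let $\mathcal M=\T$ and $\varepsilon>0$.
\begin{enumerate}
\item There is an even positive sequence $(n_k)$ with $n_k=\langle k\rangle^{-2}$ for $|k|\le1/\varepsilon$ and $\sum_k|n_k-\langle k\rangle^{-2}|\le\varepsilon$, and there are deterministic times $T_j\to\infty$, such that for $u_0=(2\pi)^{-1/2}\sum_k\sqrt{n_k}\,g_ke^{ikx}$,
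$$\frac1{T_j}\int_0^{T_j}\|u(t)\|_{L^2}^2\,dt\longrightarrow+\infty\quad\text{almost surely}.$$
In particular, $\sup_{t\ge0}\E\|u(t)\|_{L^2}^2=+\infty$.
\item Let $0<\gamma<\frac12$ and $u_0=(1+\varepsilon|x|^{-\gamma})\varphi$ on $[-\pi,\pi]$. Then, almost surely,
$$\liminf_{T\to+\infty}\;T^{-\frac{2\gamma}{1-\gamma}}\;\frac1T\int_0^T\|u(t)\|_{L^2}^2\,dt>0 .$$
\end{enumerate}
\end{theo}

In the second case, $V=(1+\varepsilon|x|^{-\gamma})^{-2}-1$ is continuous and tends to $0$ with $\varepsilon$ in every $L^q$, $q<\infty$. It is not small in the norm used in \cite{dS}.

Consider next the power law statistics
\begin{equation}\label{power}
u_0=\sum_{k\in\Z}\frac{g_k}{\langle k\rangle^\alpha}e^{ikx},\qquad\frac14<\alpha\le\frac12 .
\end{equation}
These data are not in $L^2$. Forlano \cite{For1,For2} proved that they give global solutions almost surely, and that the nonlinearity is no longer defined for $\alpha\le\frac14$. Write $u=\sum_k\hat u_ke^{ikx}$. The wave energy is infinite, but its increment
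$$\mathcal E(t)=\sum_{k\in\Z}\big(|\hat u_k(t)|^2-|\hat u_k(0)|^2\big)$$
is an absolutely convergent series. For the linear flow it vanishes identically.

\begin{theo}\label{th-power}
For each $\alpha\in(\frac14,\frac12]$ there is $c>0$ such that, almost surely, the solution with datum \eqref{power} satisfies, for all large $T$,
$$\sup_{0\le t\le T}\mathcal E(t)\ge c\,T^{\frac{2(1-2\alpha)}{1+2\alpha}}(\log T)^{\frac2{1+2\alpha}} .$$
\end{theo}

The last theorem concerns smooth solutions and transfer to high frequencies. It answers Bourgain's question for \eqref{bbm}, with data as simple as $u_0=-1+\varepsilon\sin x$.

\begin{theo}\label{th-odd}
Let $u_0\in H^1(\T)$ be such that $1+u_0$ is odd and not identically zero. Then $\|1+u(t)\|_{H^1}$ is constant, while for all $T>0$
\begin{equation}\label{decay}
\frac1T\int_0^T\|1+u(t)\|_{L^2}^2\,dt\le C\|1+u_0\|_{H^1}^{4/3}\,T^{-2/3}.
\end{equation}
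If $u_0\in H^s$ with $s>1$, then
$$\liminf_{T\to+\infty}\;T^{-\frac{s-1}3}\;\frac1T\int_0^T\|u(t)\|_{H^s}\,dt>0 .$$
If moreover $s>\frac32$, then $\|u(t)\|_{H^s}\to+\infty$ as $t\to+\infty$.
\end{theo}

\begin{remark}
The data of Theorem \ref{th-odd} have mean $-1$. This paper does not decide whether smooth unbounded solutions exist for other means. It also leaves open the range $\frac12\le s<1$ in Theorem \ref{th-gen}, the stability for all times of $\mu_V$ with $V$ small in $\mathcal C^2$, and the optimality of the exponents.
\end{remark}

All five results come from one identity. The function $v=1+u$ solves $\partial_t\partial_xv=\frac12v^2-p$, where $p$ is bounded pointwise in terms of the wave energy. Without $p$, this is a quadratic wave equation in null coordinates, whose solutions tend to blow up. Solutions of \eqref{bbm} are global, so $p$ must offset $\frac12v^2$ on average, near every point and at every scale. A large oscillation on a tiny interval thus forces a large total wave energy. On the circle, a permanent zero of $v$ forces $\|v\|_{L^2}$ to be small.

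The estimates use the test function method of Mitidieri and Pohozaev \cite{MP}, which was applied in \cite{KY} to blow-up in boundary value problems for equations of BBM type. The unknown $1+u$ and the freezing of the high frequencies of the datum appear in \cite{For2}. The weight in Section \ref{sec-power} is inspired by the exponential transform of Hairer and Labb\'e \cite{HL}. Baire arguments for unbounded orbits go back to \cite{Hani,GG}, and odd symmetry is a familiar way to create small scales in fluids \cite{KS}.

\paragraph{Plan of the paper}
Section \ref{sec-bmo} derives the identity and proves Theorems \ref{th-bmo} and \ref{th-gen}.

Section \ref{sec-stat} gives a lower bound on the wave energy over a prescribed time interval. Combined with an estimate on the maxima of Gaussian series, it yields Theorem \ref{th-stat}.

Section \ref{sec-power} adapts this lower bound to solutions of infinite wave energy and proves Theorem \ref{th-power}.

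Section \ref{sec-odd} proves Theorem \ref{th-odd}. It depends only on Subsection \ref{sub-local}.

\section{Oscillations of bounded solutions}\label{sec-bmo}

When the wave energy is of order one, an interval of length $\ell$ evolves on the time scale $1/\ell$. The aim of this section is to bound $v^2$ on the corresponding space-time boxes, down to the initial time.

\subsection{A local form of the equation}\label{sub-local}

\begin{definition}
For a solution $u\in\mathcal C(\R,L^2(\mathcal M))$ of \eqref{bbm}, set $v=1+u$, $v_0=1+u_0$ and
$$p(t,x)=(1-\partial_x^2)^{-1}\frac{v^2}2=\frac14\int_\R e^{-|x-y|}v(t,y)^2\,dy .$$
\end{definition}

Equation \eqref{bbm} reads $\partial_tv=-\partial_xp$, and $\partial_x^2p=p-\frac12v^2$. Hence $v(t)-v_0$ is locally absolutely continuous in $x$, and
\begin{equation}\label{local}
\partial_x\big(v(t)-v_0\big)=\int_0^t\Big(\frac{v^2}2-p\Big)\,dt' .
\end{equation}
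On $\T$, the kernel of $(1-\partial_x^2)^{-1}$ is $\cosh(\pi-|x|)/(2\sinh\pi)$ for $|x|\le\pi$. It lies between $1/(2\sinh\pi)$ and $1$. Since $\frac12v^2\le1+u^2$,
\begin{equation}\label{pbound}
0\le p\le1+\|u\|_{L^2(\mathcal M)}^2,\qquad\text{and}\qquad p\ge\frac{\|v\|_{L^2(\T)}^2}{4\sinh\pi}\quad\text{if }\mathcal M=\T .
\end{equation}
Covering an interval $J$ by unit intervals, the definition of $p$ also gives
\begin{equation}\label{uloc}
\int_Jv(t)^2\le C(1+|J|)\,\|p(t)\|_{L^\infty}.
\end{equation}

\subsection{Control of the oscillations}

Fix $I$ and $T$, and put $\ell=|I|$ and $\Lambda=\Lambda(T)+1/(T\ell)$. In this subsection, replace $v$ and $p$ by $\Lambda^{-1}v(t/\Lambda,x)$ and $\Lambda^{-2}p(t/\Lambda,x)$. This preserves \eqref{local} and \eqref{uloc}. Since $\Lambda T\ge1/\ell$ and $\Lambda\ge\Lambda(T)$, the upper bound in \eqref{pbound} gives, for the rescaled $p$,
\begin{equation}\label{hyp}
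\int_0^\tau\|p(t)\|_{L^\infty}\,dt\le\tau\qquad\text{for }0<\tau\le1/\ell .
\end{equation}
The estimate \eqref{main} amounts to $\osc_Iv_0\le C$ for the rescaled $v$. All constants in this subsection are absolute, and $\lambda J$ denotes the interval of length $\lambda|J|$ with the same centre as $J$.

\begin{lemma}\label{box}
Let $|J|\ge\ell$ and $\tau=1/|J|$. Then $\displaystyle\int_{\tau/4}^{\tau/2}\!\!\int_Jv^2\le C$.
\end{lemma}

\begin{proof}
Take smooth functions $\zeta(x)$ and $\eta(t)$ with values in $[0,1]$. Let $\zeta$ equal $1$ on $J$, be supported in $3J$, and satisfy $|\zeta'|\le C/|J|$. Let $\eta$ equal $1$ on $[\tau/4,\tau/2]$, be supported in $(0,\tau)$, and satisfy $|\eta'|\le C/\tau$. Test $\partial_t\partial_xv=\frac12v^2-p$ against $\zeta^2\eta^2$ and use \eqref{hyp}:
\begin{align*}
\frac12\iint v^2\zeta^2\eta^2&=\iint p\,\zeta^2\eta^2+4\iint v\,\zeta\zeta'\eta\eta'\\
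&\le3|J|\tau+\frac14\iint v^2\zeta^2\eta^2+16\int\zeta'^2\int\eta'^2 .
\end{align*}
The last term is at most $C/(|J|\tau)$, and $|J|\tau=1$.
\end{proof}

This lemma stays away from $t=0$. Summing it over dyadic time intervals would lose a logarithm of $\ell$. The next two statements remove that loss.

\begin{definition}
Set $\displaystyle m=\sup_{|J|\ge\ell}\int_0^{1/(2|J|)}\!\!\int_Jv^2$. By \eqref{uloc} and \eqref{hyp}, $m\le C(1+1/\ell)<\infty$.
\end{definition}

\begin{lemma}\label{osclem}
If $|J|\ge\ell$ and $0\le t\le1/(2|J|)$, then $\osc_Jv(t)\le C(1+m)$.
\end{lemma}

\begin{proof}
By \eqref{local} and \eqref{hyp}, the total variation of $v(t)-v_0$ on $J$ is at most $(m+1)/2$ for every such $t$. By Lemma \ref{box}, one of these times, say $t_*$, satisfies $\int_Jv(t_*)^2\le C|J|$. It remains to write $v(t)=v(t_*)+(v(t)-v_0)-(v(t_*)-v_0)$ and to use that $\osc_J$ is a seminorm.
\end{proof}

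\begin{proposition}\label{mbound}
The number $m$ is bounded by an absolute constant.
\end{proposition}

\begin{proof}
Fix $J$ with $|J|\ge\ell$. For $k\ge0$, let
$$J_k=2^kJ,\qquad S_k=\Big[\frac1{4|J_k|},\frac1{2|J_k|}\Big].$$
The intervals $S_k$ cover $(0,1/(2|J|)]$. Lemma \ref{box} gives
\begin{equation}\label{first}
\int_{S_k}\int_Jv^2\le\int_{S_k}\int_{J_k}v^2\le C .
\end{equation}
If $t\in S_k$, Lemma \ref{osclem} applies to each of $J_0,\dots,J_k$. Moreover $|f_{J_i}-f_{J_{i+1}}|\le\sqrt2\,\osc_{J_{i+1}}f$ for any $f$. Hence $|v(t)_J-v(t)_{J_k}|\le Ck(1+m)$, and
$$\frac1{|J|}\int_Jv(t)^2=(\osc_Jv(t))^2+(v(t)_J)^2\le C(1+k)^2(1+m)^2+\frac2{|J_k|}\int_{J_k}v(t)^2 .$$
Multiply by $|J|$ and integrate over $S_k$. Since $|J||S_k|=2^{-k-2}$, the bound \eqref{first} yields
\begin{equation}\label{second}
\int_{S_k}\int_Jv^2\le C2^{-k}(1+k)^2(1+m)^2\le C2^{-k/2}(1+m)^2 .
\end{equation}
Sum the better of \eqref{first} and \eqref{second} over $k$, and take the supremum over $J$:
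$$m\le C\sum_{k\ge0}\min\big(1,2^{-k/2}(1+m)^2\big)\le C\log(2+m).$$
As $m$ is finite, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-bmo}]
Proposition \ref{mbound} and Lemma \ref{osclem}, with $J=I$ and $t=0$, give \eqref{main}. If the averages of $\|u\|_{L^2}^2$ have a finite upper limit, then $\Lambda(T)$ is bounded. Letting $T\to\infty$ in \eqref{main} then shows that $u_0\in\BMO$.
\end{proof}

\begin{remark}
By time translation, $\sup_{t\ge0}\|u(t)\|_{\BMO}\le C(1+\sup_{t\ge0}\|u(t)\|_{L^2})$. No norm $H^s$ with $s>0$ can replace $\BMO$ here, and the term $1$ cannot be dropped. Indeed, for any set $F\subset\mathcal M$ of finite measure, $u=-2\cdot\mathbf 1_F$ is stationary because $v^2=1$. Stationary jumps of this kind are studied in \cite{EHS}.

By Birkhoff's theorem, it also follows that an invariant probability measure on $L^2$ with finite mean wave energy is concentrated on $\BMO$.
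\end{remark}

\subsection{Generic growth}

\begin{proof}[Proof of Theorem \ref{th-gen}]
For $0\le\gamma<\frac12-s$, consider the linear space
$$\mathcal L_\gamma=\Big\{f\in H^s:\ \sup_{|I|\le1}|I|^\gamma\osc_If<\infty\Big\}.$$
It is a countable union of closed subsets of $H^s$. It is also a proper subspace. Indeed, let $\gamma<\gamma'<\frac12-s$ and cut off $|x|^{-\gamma'}$ smoothly away from $0$. The resulting function is in $H^s$, since its Fourier transform is $O(\langle\xi\rangle^{\gamma'-1})$. Its oscillation on $[0,r]$ equals $cr^{-\gamma'}$ for small $r$, with $c>0$. Hence $\mathcal L_\gamma$ has empty interior and is meagre. These spaces increase with $\gamma$, so their union $\mathcal X_s$ is a meagre $F_\sigma$ subspace.

Suppose that $\|u(t)\|_{L^2}=O(t^\kappa)$ as $t\to+\infty$, with $0\le\kappa<\frac{1-2s}{1+2s}$. Then $\Lambda(T)\le BT^\kappa$ for $T\ge1$ and some $B$. For $|I|\le1$, take $T=|I|^{-1/(1+\kappa)}$ in \eqref{main}. This gives $u_0\in\mathcal L_\gamma$ with $\gamma=\frac\kappa{1+\kappa}<\frac12-s$, which proves the first assertion.

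On $\T$, the probability $\mu$ is invariant by \cite[Theorem 1]{dS}. It has full support in $H^s$, because its Cameron--Martin space $H^1$ is dense. By Poincar\'e's recurrence theorem, the recurrent points of the continuous map $\psi(1)$ are dense in $H^s$. They form a $G_\delta$ set, and it suffices to intersect it with $H^s\setminus\mathcal X_s$.
\end{proof}

\begin{remark}
The growth comes from a transfer toward low frequencies. Take $u_0=\varepsilon N^{1/2-s}\zeta(Nx)$, where $\zeta\ne0$ is a smooth bump and $N$ is large, so that $\|u_0\|_{H^s}\le C\varepsilon$. By \eqref{main}, $\|u(t)\|_{L^2}\ge c\varepsilon N^{1/2-s}$ at some time $t\le C\varepsilon^{-1}N^{1/2+s}$. The $H^1$ norm is still at most $C\varepsilon N^{1-s}$. So at that time, at least half of the wave energy is carried by frequencies $O(\sqrt N)$.
\end{remark}

\section{Instability of the invariant statistics}\label{sec-stat}

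A Gaussian series with $N$ comparable modes exceeds its standard deviation by a factor of order $\sqrt{\log N}$ somewhere on the circle. One such point is enough to raise the wave energy of the whole solution.

\subsection{A lower bound over a given time interval}

\begin{definition}\label{defX}
Fix a real function $\chi\in\mathcal C_c^\infty(\R)$, $\chi\ne0$, and set
$$a=\int\chi^2,\qquad b=\int\chi'^2,\qquad h(\xi)=i\xi\int e^{i\xi x}\chi(x)^2\,dx .$$
For $N\ge1$ and $x_0\in\R$, let $\phi(x)=\chi(N(x-x_0))^2$ and $X_N[f](x_0)=-\int_\R f\phi'$.
\end{definition}

The operator $X_N$ multiplies $e^{ikx}$ by $h(k/N)$. The function $h$ is in the Schwartz class and vanishes at $0$. It is analytic and not identically zero.

\begin{lemma}\label{fixedT}
Let $u_0\in L^2$, and suppose that $X_N[u_0](x_0)\ge A>0$ for some $x_0$. Then, for $T=16bN/A$,
$$\frac1T\int_0^T\big(1+\|u(t)\|_{L^2}^2\big)\,dt\ge\frac{A^2}{32ab}.$$
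\end{lemma}

\begin{proof}
Let $\theta(t)=(1-t/T)^2$. Testing $\partial_t\partial_xv=\frac12v^2-p$ against $\phi\theta$ on $[0,T]\times\R$ gives
$$X_N[u_0](x_0)=\iint p\,\phi\theta+\iint\Big(v\phi'\theta'-\frac12v^2\phi\theta\Big)\le\iint p\,\phi+\frac12\int\frac{\phi'^2}\phi\int_0^T\frac{\theta'^2}\theta .$$
Here and below, $\phi'^2/\phi$ stands for $4N^2\chi'(N(x-x_0))^2$. The last term equals $8bN/T=A/2$. Since $\int\phi=a/N$, the bound \eqref{pbound} gives $\int_0^T(1+\|u\|_{L^2}^2)\ge AN/(2a)$, which is the claim.
\end{proof}

\subsection{Maxima of Gaussian series}

The following estimate is classical in nature. The proof is included because the exact constant is needed when $\alpha=\frac12$.

\begin{lemma}\label{max}
Let $X(x)=\sum_ka_kg_ke^{ikx}$ be a finite sum, with $a_{-k}=\overline{a_k}$ and $\sigma^2=\sum|a_k|^2>0$. Suppose that $|a_k|^2\le B\sigma^2/N$ for all $k$, where $N\ge2$. For each $\rho\in(0,\frac12)$ there are $c,C>0$, depending only on $\rho$ and $B$, such that
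$$\Prob\Big(\max_xX(x)\le(1-2\rho)\,\sigma\sqrt{2\log N}\Big)\le CN^{-c}.$$
\end{lemma}

\begin{proof}
Assume $\sigma=1$. The covariance $r(x)=\sum|a_k|^2e^{ikx}$ satisfies $\int_\T r^2\le2\pi B/N$. So the set $\{|r|>\rho\}$ has measure at most $2\pi B/(\rho^2N)$. One can therefore choose, one after another, $n\ge\rho^2N/B$ points $x_i$ with $r(x_i-x_j)\le\rho$ for $i\ne j$.

Let $Z_0,\dots,Z_n$ be independent standard real Gaussian variables, and let $\lambda=\sqrt{2\log N}$. By Slepian's lemma \cite[Chapter 3]{LT}, the probability in question is at most
\begin{multline*}
\Prob\Big(\sqrt\rho\,Z_0+\sqrt{1-\rho}\max_{i\ge1}Z_i\le(1-2\rho)\lambda\Big)\\
\le\Prob(Z_0\le-\sqrt\rho\,\lambda)+\Prob\big(Z_1\le\sqrt{1-\rho}\,\lambda\big)^n .
\end{multline*}
The first term is at most $N^{-\rho}$. Since $\Prob(Z_1>\sqrt{1-\rho}\,\lambda)\ge cN^{\rho-1}/\lambda$, the second is at most $\exp(-cN^\rho/\lambda)$.
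\end{proof}

\subsection{Perturbations of the measure}

\begin{proof}[Proof of Theorem \ref{th-stat}]
(1) Let $N_j=2^{4^j}$. With independent copies $(g_k^j)_k$ of $(g_k)_k$, also independent of $\varphi$, set
$$f_j=\big(2\pi\,2^jN_j\big)^{-1/2}\sum_{N_j\le|k|<2N_j}g^j_ke^{ikx},\qquad u_0=\varphi+\sum_{j\ge j_0}f_j .$$
The law of $u_0$ has the stated form, and $\sum_k|n_k-\langle k\rangle^{-2}|=2\sum_{j\ge j_0}2^{-j}$. Both conditions on $(n_k)$ hold if $j_0$ is large.

The process $X_{N_j}[f_j]$ has variance $(1+o(1))\,2^{-j}\pi^{-1}\int_1^2|h|^2$, and this integral is positive. The squared moduli of its coefficients are at most $C2^{-j}/N_j$. Let $x_j$ be its first maximum point in $[0,2\pi]$. By Lemma \ref{max}, there is $c_0>0$ such that $X_{N_j}[f_j](x_j)\ge2c_02^{j/2}$ outside events of summable probability.

Conditionally on $f_j$, the variable $X_{N_j}[u_0-f_j](x_j)$ is centred and has variance at most $\|h\|_{L^\infty}^2\sum_kn_k$. By Chebyshev's inequality and the Borel--Cantelli lemma, almost surely
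$$X_{N_j}[u_0](x_j)\ge A_j:=c_02^{j/2}\qquad\text{for all large }j .$$
Lemma \ref{fixedT} gives the claim with $T_j=16bN_j/A_j$. The assertion on expectations follows from Fatou's lemma.

(2) Almost surely, $\varphi$ is continuous and $\varphi(0)\ne0$. Then $N^{-\gamma}u_0(y/N)\to\varepsilon\varphi(0)|y|^{-\gamma}$ locally uniformly in $y\ne0$ as $N\to\infty$. If $\chi$ is supported in $[-r,r]$, it follows that
$$N^{-\gamma}X_N[u_0](\pm2r/N)\longrightarrow\varepsilon\varphi(0)\int\big(|y|^{-\gamma}\big)'\,\chi(y\mp2r)^2\,dy .$$
One of these two limits is positive. So Lemma \ref{fixedT} applies for all large real $N$ with $A=c_1N^\gamma$, where $c_1>0$ is random. The times $T=16bN^{1-\gamma}/c_1$ fill a half-line, and $A^2$ is a fixed multiple of $T^{2\gamma/(1-\gamma)}$.
\end{proof}

\section{Evolution of power law statistics}\label{sec-power}

For the data \eqref{power}, both $v^2$ and $p$ are infinite, and only $\frac12v^2-p$ makes sense. The positivity used so far is then lost. It will be recovered by freezing the high frequencies of the datum and choosing a test function that cancels their product with the rest of the solution.

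In this section, $\overline f$ is the mean of $f$ on $\T$, $\partial_x^{-1}$ is the primitive of mean zero, $K=(1-\partial_x^2)^{-1}\partial_x$, and $\Pi_M$ is the projection on the frequencies $|k|\le M$. Fix $\beta\in(\frac12-\alpha,\frac14)$ and put $\delta=2\alpha-\frac12>0$. Almost surely, $v_0=1+u_0$ belongs to $H^{-\beta}$. The product is continuous from $H^{1/4}\times H^{-\beta}$ to $H^{-1/2}$, and from $H^{1-\beta}\times H^{-\beta}$ to $H^{-\beta}$.

\subsection{The equation with frozen high frequencies}

The following is contained in \cite[Theorem 1.1 and Section 2]{For2}. It is stated there with $v_0$ given by \eqref{power}. As noted there, the Cameron--Martin theorem allows the addition of the constant $1$.

\begin{theorem}[Forlano]
Let $\frac14<\alpha\le\frac12$. Almost surely, $K((\Pi_Rv_0)^2)$ converges in $H^{1/2}$ to a limit $\mathcal N$ as $R\to\infty$, and \eqref{bbm} has a global solution $u=u_0+y$, in the sense that $y\in\mathcal C(\R,H^{1/4})$ and
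$$\partial_ty=-\tfrac12K(y^2+2v_0y)-\tfrac12\mathcal N,\qquad y(0)=0 .$$
\end{theorem}

In \cite{For2}, $y$ is constructed, and is unique, at regularity slightly below $3\alpha-\frac12$, which exceeds $\frac14$. Since $\overline y=0$, one has $\mathcal E=\overline{y^2}+2\overline{yv_0}$. This is a continuous function of $t$ that vanishes at $0$.

\begin{definition}
For a dyadic integer $M\ge2$, set
$$z_0=\Pi_Mv_0,\qquad w=v_0-z_0,\qquad W=\partial_x^{-1}w,\qquad z=z_0+y,\qquad Y=\partial_x^{-1}y .$$
Let $Q$ be the limit in $H^{-1/2}$ of $(\Pi_Rw)^2-\overline{(\Pi_Rw)^2}$, so that $\mathcal N=K(z_0^2+2z_0w+Q)$.
\end{definition}

Then $\partial_ty=-\frac12K(z^2+2zw+Q)$, and the mean of $z^2+2zw+Q$ is $\overline{z_0^2}+\mathcal E$. Since $(\partial_x-\partial_x^{-1})Kf=\overline f-f$,
\begin{equation}\label{frozen}
\partial_t(\partial_xz-Y)=\frac12\big(z^2+2zw+Q-\overline{z_0^2}-\mathcal E\big).
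\end{equation}

\begin{definition}
For $T>0$, set $\theta(t)=(1-t/T)^4$ and
$$F_n(r)=\sum_{j\ge0}\frac{n!\,(-r)^j}{j!\,(j+n)!},\qquad\Xi(t,x)=\theta(t)\,F_4\big((T-t)W(x)\big).$$
\end{definition}

The function $W$ belongs to the Banach algebra $H^{1-\beta}$, so $\Xi\in\mathcal C^1([0,T],H^{1-\beta})$. Differentiating the series term by term gives
\begin{equation}\label{Xi}
\partial_t\Xi=\theta'(t)\,F_3\big((T-t)W\big),\qquad\partial_x\partial_t\Xi=w\,\Xi\quad\text{in }H^{-\beta}.
\end{equation}

\begin{lemma}
For every $\phi\in\mathcal C^\infty(\T)$, with double integrals over $[0,T]\times\T$,
\begin{multline}\label{identity}
\frac12\iint\big(\overline{z_0^2}+\mathcal E\big)\phi\,\Xi=\int z_0'\,\phi\,\Xi(0)+\iint\Big(\frac12z^2\phi\,\Xi-z\phi'\partial_t\Xi\Big)\\
+\frac12\int_0^T\langle Q,\phi\,\Xi\rangle\,dt-\iint Y\phi\,\partial_t\Xi .
\end{multline}
\end{lemma}

\begin{proof}
Equation \eqref{frozen} holds in $\mathcal C([0,T],H^{-3/4})$, and $1-\beta>\frac34$. It can therefore be paired with $\phi\,\Xi$. As $\Xi(T)=0$ and $Y(0)=0$, the left side gives
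$$-\int z_0'\,\phi\,\Xi(0)+\int_0^T\big\langle z,\partial_x(\phi\,\partial_t\Xi)\big\rangle\,dt+\iint Y\phi\,\partial_t\Xi .$$
By \eqref{Xi}, $\partial_x(\phi\,\partial_t\Xi)=\phi'\partial_t\Xi+w\phi\,\Xi$. Moreover $\langle z,w\phi\,\Xi\rangle=\langle zw,\phi\,\Xi\rangle$, by density and continuity of the products. This cancels the term $zw$ on the right side of \eqref{frozen}, and \eqref{identity} remains.
\end{proof}

\subsection{Properties of the initial datum}

Let $[f]_\nu$ denote the H\"older seminorm of order $\nu$.

\begin{lemma}\label{random}
Almost surely, there is $C$ such that for all dyadic $M\ge2$,
\begin{gather}
\Big|\overline{z_0^2}-\sum_{|k|\le M}\langle k\rangle^{-2\alpha}\Big|\le C,\label{r1}\\
M^{-2}\|z_0'\|_{L^\infty}+\|W\|_{L^\infty}+M^{-2/3}[W]_{2/3}\le CM^{-\frac12-\alpha}\sqrt{\log M},\label{r2}\\
[\partial_x^{-1}Q]_{1/2}+[\partial_x^{-1}(z_0'W)]_{1/2}\le CM^{-\delta}\log M .\label{r3}
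\end{gather}
\end{lemma}

\begin{proof}
The series $\sum_{k\ge1}(|g_k|^2-1)\langle k\rangle^{-2\alpha}$ converges almost surely because $4\alpha>1$. This gives \eqref{r1}.

Let $f$ be a trigonometric polynomial of degree at most $L\ge2$, with coefficients in the Wiener chaos of order $q\in\{1,2\}$, and with $\E f(x)^2\le\sigma^2$ for all $x$. By Bernstein's inequality, $\|f\|_{L^\infty}$ is at most twice the maximum of $|f|$ over $CL$ equally spaced points. At each point, $\Prob(|f(x)|>\lambda\sigma)\le Ce^{-c\lambda^{2/q}}$, see \cite[Chapter 3]{LT}. Hence
\begin{equation}\label{chaos}
\Prob\big(\|f\|_{L^\infty}>C\sigma(\log L)^{q/2}\big)\le L^{-2}.
\end{equation}

For dyadic $L\ge1$, let $\Delta_L$ be the projection on $L/2<|k|\le L$. By \eqref{chaos} and the Borel--Cantelli lemma, almost surely
$$\|\partial_x^{-1}\Delta_Lu_0\|_{L^\infty}\le CL^{-\frac12-\alpha}\sqrt{\log2L}\qquad\text{for all }L .$$
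Apply Bernstein's inequality, and sum over $L\le M$ for $z_0'$ and over $L>M$ for $W$. Since $\frac12+\alpha>\frac23$, this gives \eqref{r2}.

Let $P$ be $Q$ or $z_0'W$. In both cases $P$ is stationary, has mean zero, and belongs to the second chaos. For $n\ne0$,
\begin{equation}\label{coef}
\E|\hat P_n|^2\le CM^{-\delta}\max(M,|n|)^{-\delta}.
\end{equation}
For $P=Q$, the left side is $2\sum\langle k\rangle^{-2\alpha}\langle l\rangle^{-2\alpha}$, the sum being over $k+l=n$ with $|k|,|l|>M$. One of $|k|,|l|$ is at least $|n|/2$, and the Cauchy--Schwarz inequality gives \eqref{coef}. For $P=z_0'W$, the left side is $\sum k^2\langle k\rangle^{-2\alpha}l^{-2}\langle l\rangle^{-2\alpha}$, the sum being over $k+l=n$ with $|k|\le M<|l|$. This is at most $CM^{3-2\alpha}\max(M,|n|)^{-2-2\alpha}$, which again gives \eqref{coef}.

Put $L_*=\max(L,M)$. By stationarity the $\hat P_n$ are orthogonal, so $\E|\partial_x^{-1}\Delta_LP(x)|^2\le CL^{-1}M^{-\delta}L_*^{-\delta}$. Apply \eqref{chaos} with $L_*$ in place of $L$. The sum of $L_*^{-2}$ over all dyadic pairs $(L,M)$ is finite. So almost surely, for all such pairs,
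$$\|\partial_x^{-1}\Delta_LP\|_{L^\infty}\le CL^{-1/2}M^{-\delta/2}L_*^{-\delta/2}\log L_*\le CL^{-1/2}M^{-\delta}\log M .$$
Bernstein's inequality and the bound $\sum_L\min(1,Lr)L^{-1/2}\le Cr^{1/2}$ give \eqref{r3}.
\end{proof}

\subsection{Growth of the wave energy}

\begin{proof}[Proof of Theorem \ref{th-power}]
Keep the notation of Definition \ref{defX}, and set $d=\int|\xi|^{-2\alpha}|h(\xi)|^2d\xi$. For large dyadic $N$, let $M$ be the dyadic integer in $[N\log N,2N\log N)$, and put
$$A=\big(2d\,N^{1-2\alpha}\log N\big)^{1/2},\qquad T=\frac{64bN}{3A},\qquad H=\overline{z_0^2}+\sup_{0\le t\le T}\mathcal E(t).$$
Thus $T$ is a fixed multiple of $N^{\frac12+\alpha}/\sqrt{\log N}$, and $H\ge\overline{z_0^2}$.

The process $X=X_N[z_0]$ has coefficients $h(k/N)\langle k\rangle^{-\alpha}$ for $|k|\le M$. They are $O(N^{-\alpha})$, and the variance is $(d+o(1))N^{1-2\alpha}$. By Lemma \ref{max} and the Borel--Cantelli lemma, almost surely
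\begin{equation}\label{hot}
\max X\ge(1-o(1))A\qquad\text{as }N\to\infty .
\end{equation}
Fix a datum for which \eqref{hot} and Lemma \ref{random} hold. Apply \eqref{identity} with the periodic extension of $\phi=\chi(N(\cdot-x_0))^2$. All error terms below are uniform in $x_0$.

\emph{Step 1: the terms that depend only on the datum.} By \eqref{r2},
$$T\|W\|_{L^\infty}\le C(N/M)^{\frac12+\alpha},\qquad T[W]_{2/3}\le CN^{2/3},\qquad\frac{\|z_0'\|_{L^\infty}}N\le CA\,(M/N)^{\frac32-\alpha}.$$
In particular, by \eqref{Xi}, $\Xi=(1+o(1))\theta$ and $\partial_t\Xi=(1+o(1))\theta'$ uniformly.

Young's inequality \cite{You} states that if $\Phi$ is supported in an interval $J$, then
$$|\langle P,\Phi\rangle|\le C|J|^{7/6}\,[\partial_x^{-1}P]_{1/2}\,[\Phi]_{2/3}.$$
It applies to $P=Q$ by mollification. The functions $\phi$ and $\phi\,\Xi(t)$ have seminorm $[\,\cdot\,]_{2/3}$ at most $CN^{2/3}$, and are supported in an interval of length $C/N$. Hence, by \eqref{r3},
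$$\int_0^T|\langle Q,\phi\,\Xi\rangle|\,dt+T\Big|\int z_0'W\phi\Big|\le CTN^{-1/2}M^{-\delta}\log M\le CA\,(N/M)^\delta=o(A).$$
Next, $\Xi(0)=1-\frac15TW+O(T^2W^2)$. The remainder contributes $O\big(A(N/M)^{3\alpha-\frac12}\big)=o(A)$ to $\int z_0'\phi\,\Xi(0)$. So this integral equals $X(x_0)+o(A)$.

Finally, $\iint\phi\,\theta=aT/(5N)$. Therefore \eqref{identity} implies
\begin{equation}\label{step1}
(1+o(1))\frac{aT}{10N}H\ge X(x_0)+\iint\Big(\frac12z^2\phi\,\Xi-z\phi'\partial_t\Xi\Big)-\iint Y\phi\,\partial_t\Xi-o(A).
\end{equation}

\emph{Step 2: the term containing $Y$.} Let $D^2=\frac1T\int_0^T\theta\|z\|_{L^2}^2\,dt$. One has $\|Y\|_{L^\infty}\le C(\|z\|_{L^2}+\sqrt H)$ and $\int_0^T\theta'^2/\theta=16/(3T)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{Yterm}
\Big|\iint Y\phi\,\partial_t\Xi\Big|\le\frac CN\big(D+\sqrt H\big).
\end{equation}
To bound $D$, integrate \eqref{step1} over $x_0\in\T$. The integrals of $X$ and $\phi'$ in $x_0$ vanish, and that of $\phi$ is $a/N$. This gives
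$$\frac TND^2\le C\Big(\frac TNH+\frac{D+\sqrt H}N+A\Big).$$
Since $N/T$ is a fixed multiple of $A$, and $A,T\ge1$, it follows that $D\le C(\sqrt H+A)$. The right side of \eqref{Yterm} is then at most $CN^{-1}(H/A+A)$, which is $o(TH/N)+o(A)$. It can be absorbed in the error terms of \eqref{step1}.

\emph{Step 3: the main inequality.} Completing the square in $z$,
$$\iint\Big(\frac12z^2\phi\,\Xi-z\phi'\partial_t\Xi\Big)\ge-\frac{1+o(1)}2\int\frac{\phi'^2}\phi\int_0^T\frac{\theta'^2}\theta=-(1+o(1))\frac{32bN}{3T},$$
and $32bN/(3T)=A/2$. Take for $x_0$ a maximum point of $X$. By \eqref{hot} and \eqref{step1}, $\frac{aT}{10N}H\ge(\frac12-o(1))A$. In view of \eqref{r1}, this means
\begin{equation}\label{final}
\sup_{0\le t\le T}\mathcal E(t)\ge\Big(\frac{15\,d}{32\,ab}-o(1)\Big)N^{1-2\alpha}\log N-\sum_{|k|\le M}\langle k\rangle^{-2\alpha}.
\end{equation}

\emph{Step 4: conclusion.} If $\alpha<\frac12$, the last sum is $O((N\log N)^{1-2\alpha})$. It is negligible, whatever the choice of $\chi$.

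If $\alpha=\frac12$, the sum equals $(2+o(1))\log N$, and $\chi$ must satisfy $15d>64ab$. For the function $(1+x^2)^{-1}$ in place of $\chi$,
$$a=\frac\pi2,\qquad b=\frac\pi4,\qquad|h(\xi)|=\frac\pi2|\xi|(1+|\xi|)e^{-|\xi|},\qquad d=\frac{9\pi^2}{16},$$
so that $\frac{15d}{32ab}=\frac{135}{64}>2$. The three numbers $a,b,d$ depend continuously on $\chi\in H^1(\R)$, because $H^1$ is an algebra and $d$ is a multiple of $\|\chi^2\|_{\dot H^{1/2}}^2$. Hence some $\chi\in\mathcal C_c^\infty$ satisfies the strict inequality too.

In all cases, the right side of \eqref{final} is at least $cN^{1-2\alpha}\log N$ for large dyadic $N$, with $c>0$ deterministic. Since $N$ is comparable to $(T\sqrt{\log T})^{2/(1+2\alpha)}$, this is the stated bound at the times $T=T(N)$. Consecutive such times have bounded ratio, and the left side of \eqref{final} is nondecreasing in $T$. So the bound holds for all large $T$.
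\end{proof}

\section{Cascade of smooth solutions toward high frequencies}\label{sec-odd}

The identity \eqref{local} is now read in the other direction. An odd function of $H^1$ is small near the origin, whereas $p$ is comparable to $\|v\|_{L^2}^2$ at every point of the circle.

\subsection{Decay of the $L^2$ norm}

Let $u_0$ be as in Theorem \ref{th-odd}. The equation $(1-\partial_x^2)\partial_tv+v\partial_xv=0$ is invariant under $v(t,x)\mapsto-v(t,-x)$. By uniqueness, $v(t)$ is odd for all $t$. Multiplying the equation by $v$ shows that $R=\|v(t)\|_{H^1}>0$ is constant. Since $v(t,0)=0$,
\begin{equation}\label{nearzero}
v(t,x)^2\le R^2x\qquad\text{for }0\le x\le1 .
\end{equation}

\begin{proof}[Proof of \eqref{decay}]
If $RT\le1$, the estimate follows from $\|v\|_{L^2}\le R$. Otherwise, let $r=(RT)^{-2/3}\le1$. Integrate \eqref{local} over $[0,r]$, and use \eqref{pbound} and \eqref{nearzero}:
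$$\frac r{4\sinh\pi}\int_0^T\|v\|_{L^2}^2\le\int_0^T\!\!\int_0^rp=\int_0^T\!\!\int_0^r\frac{v^2}2+v_0(r)-v(T,r)\le\frac{R^2Tr^2}4+2R\sqrt r .$$
After division by $rT$, both terms on the right are multiples of $R^{4/3}T^{-2/3}$.
\end{proof}

\subsection{Growth of the higher norms}

\begin{proof}[End of the proof of Theorem \ref{th-odd}]
For $s>1$, interpolation between $L^2$ and $H^s$ gives
\begin{equation}\label{interp}
\|v(t)\|_{H^s}\ge R^s\,\|v(t)\|_{L^2}^{-(s-1)} .
\end{equation}
By Jensen's inequality and \eqref{decay},
$$\frac1T\int_0^T\|v\|_{H^s}\,dt\ge R^s\Big(\frac1T\int_0^T\|v\|_{L^2}^2\,dt\Big)^{-\frac{s-1}2}\ge c\,R^{\frac{s+2}3}\,T^{\frac{s-1}3}.$$
The same growth follows for $u=v-1$.

Let now $s>\frac32$, so that $\partial_xv$ is continuous. By \eqref{local} and \eqref{pbound},
\begin{equation}\label{slope}
\partial_xv(t,0)=v_0'(0)-\int_0^tp(t',0)\,dt'\le v_0'(0)-\frac1{4\sinh\pi}\int_0^t\|v\|_{L^2}^2\,dt' .
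\end{equation}
If $\int_0^\infty\|v\|_{L^2}^2=\infty$, then $\partial_xv(t,0)\to-\infty$, and the $H^s$ norm tends to infinity by the Sobolev embedding. Suppose instead that this integral is finite. The function $t\mapsto\|v(t)\|_{L^2}^2$ is Lipschitz, because $\|\partial_tv\|_{L^2}\le CR^2$. So it tends to $0$, and \eqref{interp} gives the conclusion.
\end{proof}

\begin{remark}
For smooth data with $u_0'(0)\le0$, the polynomial growth holds at every large time. Indeed, the equation gives $\partial_t(\partial_x^3v-\partial_xv)(t,0)=(\partial_xv(t,0))^2$. By \eqref{slope}, the right side is bounded below by a positive constant for $t\ge1$. Hence $\|u(t)\|_{\mathcal C^3}\ge ct$ for all large $t$.
\end{remark}

\end{document}
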